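\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\FFbar}{\overline{\mathbb F}}
\newcommand{\scrS}{\mathscr S}
\newcommand{\un}{{\operatorname{un}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\legendre}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{On the non-surjective primes of an elliptic curve: a short proof of Zywina's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

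\begin{abstract}
Given a non-CM elliptic curve over $\QQ$, an algorithm of Zywina returns a finite set containing every prime $\ell$ at which the mod $\ell$ Galois representation fails to be surjective. We give a short proof that the algorithm is correct. Like the original proof, it starts from the theorems of Mazur and of Bilu, Parent and Rebolledo. The case-by-case determination of inertia groups, which relied on Kraus's classification at $2$ and $3$, is replaced by one change of coordinate and a parity argument. The proof also sharpens the algorithm's condition at the prime $2$.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

Throughout, $E$ is an elliptic curve over $\QQ$ without complex multiplication. The action of $\Gal_\QQ:=\Gal(\Qbar/\QQ)$ on the $\ell$-torsion $E[\ell]$ gives, for every prime $\ell$, a representation
\[
\rho_{E,\ell}\colon \Gal_\QQ\to \GL_2(\FF_\ell).
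\]
Serre \cite{Ser72} proved that only finitely many of these fail to be surjective. The main theorem of Zywina's paper \cite{Zyw} confines the exceptional primes to a set that is computed from a few Legendre symbols and traces of Frobenius. Our aim is to give a simpler proof of that theorem.

The statement involves the four pairs $(\ell,j)$ that come from rational isogenies of degree $17$ and $37$:
\[
\scrS:=\big\{(17,-17^2\cdot 101^3/2),\ (17,-17\cdot 373^3/2^{17}),\ (37,-7\cdot 11^3),\ (37,-7\cdot 137^3\cdot 2083^3)\big\}.
\]

\subsection*{Notation}
We write $j_E$ for the $j$-invariant of $E$. For a curve $E'/\QQ$ with good reduction at $p$, put $a_p(E')=p+1-|E'(\FF_p)|$. For each prime $p$, we fix an embedding $\Qbar\subseteq\Qbar_p$ and let $v_p$ be the valuation of $\Qbar_p$ with $v_p(p)=1$. The inertia group $I_p=\Gal(\Qbar_p/\QQ_p^{\un})$ is then a subgroup of $\Gal_\QQ$. The determinant of $\rho_{E,\ell}$ is the cyclotomic character, so it is trivial on $I_p$ for $p\neq \ell$ and maps $I_\ell$ onto $\FF_\ell^\times$.

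\subsection{The algorithm} \label{SS:algorithm}

Let $\{q_1,\ldots,q_d\}$ consist of
\begin{itemize}
\item the odd primes $q$ for which $v_q(j_E-1728)$ is a positive odd integer, and
\item the prime $2$, provided that $v_2(j_E)\in\{3,6,9\}$.
\end{itemize}
If $p$ is odd and either $E$ or its quadratic twist by $p$ has good reduction at $p$ (that is, the Kodaira symbol of $E$ is $\mathrm I_0$ or $\mathrm I_0^*$), write $E_p$ for the one that does. List as $p_1<p_2<\cdots$ the primes $p\nmid 2q_1\cdots q_d$ for which $E_p$ is defined and $a_p(E_p)\neq 0$, and put $a_i:=|a_{p_i}(E_{p_i})|$.

Each $p_i$ gives an equation
\begin{equation} \label{E:system}
\prod_{j=1}^d \legendre{q_j}{p_i}^{x_j}=\legendre{-1}{p_i}
\end{equation}
in unknowns $x_1,\ldots,x_d\in\FF_2$; it is a linear equation written multiplicatively. Let $r$ be the least positive integer such that the equations with $1\leq i\leq r$ have no common solution. Such an integer exists: the $p_i$ have density $1$ by \cite[Th\'eor\`eme~20]{Ser81}, so one of them is $-1$ modulo $8q_1\cdots q_d$, and its equation reads $1=-1$. The output of the algorithm is the finite set of primes
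\[
S:=\{\ell : \ell\leq 13\}\ \cup\ \{\ell : (\ell,j_E)\in\scrS\}\ \cup\ \{\ell : \ell \mid a_1\cdots a_r\}.
\]
The following is \cite[Theorem~1.2]{Zyw}; its proof is completed in \S\ref{S:proof}.

\begin{thm}[Zywina] \label{T:main}
If $\ell$ is a prime outside $S$, then $\rho_{E,\ell}(\Gal_\QQ)=\GL_2(\FF_\ell)$.
\end{thm}

Our argument gives slightly more: the prime $2$ need be included among the $q_j$ only when $v_2(j_E-1728)$ is odd and greater than $6$, cf.~Remark~\ref{R:sharper}.

\subsection{Earlier work} \label{SS:earlier}

We keep the global strategy of \cite{Zyw}, which builds on \cite{Ser72}. If the theorem fails for $\ell$, then results of Serre, Mazur \cite{Maz} and Bilu--Parent--Rebolledo \cite{BPR} place the image in the normalizer of a non-split Cartan subgroup. This produces a quadratic character $\varepsilon_\ell$, and $p_1,\ldots,p_r$ split in the corresponding field $\QQ(\sqrt{-D})$. The real work is to show that the squarefree integer $D>0$ divides $q_1\cdots q_d$, for then its factorization solves the equations \eqref{E:system}.

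The only earlier proof we know is Zywina's. It does this work by determining the groups $\rho_{E,\ell}(I_p)$, cf.~\cite[Lemma~2.2]{Zyw}. At a prime $p\neq\ell$ of potentially good reduction, the group is embedded in the automorphism group of the reduced curve by the theory of Serre and Tate \cite{ST}, and the cases $p\geq 5$, $p=3$ and $p=2$ are treated in turn. The last two rest on Kraus's classification \cite[Th\'eor\`eme~1 and the corollary to Th\'eor\`eme~3]{Kra}, whose cases at $2$ have to be inspected one by one. For the prime $p=\ell$ and for the exceptional subgroups, further results are quoted from \cite[\S8.4]{Ser81} and \cite[p.~317]{Ser72}.

We quote none of these local results, and we do not determine any inertia group. A single change of coordinate (Lemma~\ref{L:eigenvalue}) applies at all primes of potentially good reduction, including $2$, $3$ and $\ell$. It shows that $\sqrt{-D}$ lies locally in the splitting field of a cubic or, if $p=2$, of a quartic. The primes $q_j$ then appear by comparing parities of valuations (Lemma~\ref{L:parity}). Much of the saving at $2$ comes from asking only whether $D$ is even, and not whether $\varepsilon_\ell$ ramifies. The theorems of Mazur and Bilu--Parent--Rebolledo are still needed, in the same role as in \cite{Zyw}; all the other inputs to the proof are textbook facts.

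Several ingredients are classical. For odd $p$, our change of coordinate is the one leading to the Legendre form, and it gives a version ``up to sign'' of the fact that good reduction is attained over a torsion field \cite[\S2]{ST}. The quartic is solved by Euler's method; for its use with $3$-torsion, see \cite[\S5.3]{Ser72}, \cite{Kra} and \cite[\S5]{BP}. Lemma~\ref{L:at ell} is a variant of \cite[Lemme~$18'$]{Ser81}, and using it against the exceptional subgroups is Serre's idea. Lemma~\ref{L:supersingular} is known; more precise statements are in \cite[Appendix~B]{LFL} and \cite[Theorem~3.1]{MB}. We prove both lemmas here, since they follow quickly from Lemma~\ref{L:eigenvalue}.

\section{The action of inertia} \label{S:local}

Choose an equation $y^2=x^3-3Ax-2B$ for $E$ with $A,B\in\QQ$. Then
\begin{equation} \label{E:j}
j_E=\frac{1728A^3}{A^3-B^2}\qquad\text{and}\qquad j_E-1728=\frac{1728B^2}{A^3-B^2},
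\end{equation}
and $AB\neq 0$ because $E$ is non-CM. Write $x(E[m])$ for the set of $x$-coordinates of the non-zero points of $E[m]$.

Fix a prime $p$ and put $K:=\QQ_p^{\un}$. An extension of $K$ of degree $n$ has value group $\frac1n\ZZ$, and it is cyclic if $p\nmid n$. Set $m=2$ if $p$ is odd and $m=3$ if $p=2$, and define
\[
F:=\begin{cases} K(x(E[m])) & \text{if $v_p(j_E)\geq 0$,}\\ K & \text{if $v_p(j_E)<0$.}\end{cases}
\]
Fix also an odd prime $\ell$, possibly equal to $p$, and let
\[
H_p:=\rho_{E,\ell}(\Gal(\Qbar_p/F))\subseteq \rho_{E,\ell}(I_p).
\]

\begin{lemma} \label{L:eigenvalue}
At least one of the following holds:
\begin{enumerate}
\item[(a)] every element of $H_p$ has $1$ or $-1$ as an eigenvalue;
\item[(b)] $p=\ell$, the curve $E$ has potentially good supersingular reduction at $\ell$, and
\[
[F(x(E[\ell])):K]\geq (\ell^2-1)/2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
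If $v_p(j_E)<0$, then $E/\QQ_p$ is a Tate curve up to quadratic twist \cite[V.3.1, V.5.3]{Sil2}. The $\ell$-torsion of a Tate curve has the trivial module $\ZZ/\ell\ZZ$ as a quotient, so (a) holds.

Suppose that $v_p(j_E)\geq 0$. Over $\Qbar_p$, the curve $E$ has a Weierstrass model with good reduction $\widetilde E$. The reduction map $P\mapsto\widetilde P$ is a homomorphism and is injective on torsion of order prime to $p$ \cite[VII.2.1, VII.3.1, VII.5.5]{Sil1}. The first coordinate $X$ of this model is an affine function of $x$.

Choose non-zero points $R_0,R_1\in E[m]$ with $R_1\neq\pm R_0$. By injectivity, $X(R_0)$ and $X(R_1)$ are integral and their difference is a unit. Translating $X$ by an integral element and rescaling the coordinates by units preserves good reduction, so we may assume that $X(R_0)=0$ and $X(R_1)=1$. Then
\[
X=\frac{x-x(R_0)}{x(R_1)-x(R_0)},
\]
so $X$ is defined over $F$.

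Take $\sigma\in\Gal(\Qbar_p/F)$ and $P\in E[\ell]$. Since $\sigma$ lies in the inertia group, $X(\sigma P)=\sigma(X(P))$ and $X(P)$ have the same reduction in $\PP^1(\FFbar_p)$. A point of $\widetilde E$ is determined up to sign by its first coordinate, so
\[
\widetilde{\sigma P}=\pm\widetilde P.
\]
Thus the kernel $V$ of reduction on $E[\ell]$ is stable under $\sigma$, and every non-zero vector of $E[\ell]/V$ is an eigenvector of $\sigma$ with eigenvalue $\pm1$. This proves (a) unless $V=E[\ell]$.

Suppose that $V=E[\ell]$. Then $p=\ell$, and $\widetilde E$ is supersingular because $|V|=\ell$ in the ordinary case. The $\ell$-division polynomial of our model is $\ell\prod_P(T-X(P))$, where $P$ runs over the $(\ell^2-1)/2$ non-zero points of $E[\ell]$ up to sign. Its coefficients are integral \cite[Exercise~3.7]{Sil1}, so its constant term gives $\sum_P v_\ell(X(P))\geq -1$. Every term of this sum is negative because $\widetilde P=0$, and is therefore at most $-1/n$, where $n=[F(x(E[\ell])):K]$. Hence $n\geq(\ell^2-1)/2$.
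\end{proof}

The next lemma does not involve $\ell$. It is the source of the primes $q_j$.

\begin{lemma} \label{L:parity}
Suppose that $\sqrt c\in F$ for some $c\in\QQ^\times$ with $v_p(c)$ odd. If $p$ is odd, then $v_p(j_E-1728)$ is positive and odd. If $p=2$, then $v_2(j_E)=6$. In both cases, $p\in\{q_1,\ldots,q_d\}$.
\end{lemma}

\begin{proof}
Since $\sqrt c\notin K$, we have $F\neq K$ and hence $v_p(j_E)\geq 0$.

\smallskip
\noindent$\bullet$ Let $p$ be odd. Then $F$ is the splitting field over $K$ of $T^3-3AT-2B$, whose discriminant is
\[
108(A^3-B^2)=(432B)^2/(j_E-1728).
\]
So $F$ has degree $1$ or $3$ over $K(\sqrt{j_E-1728})$, and this smaller field must contain $\sqrt c$. Thus $j_E-1728$ is not a square in $K$. All units of $K$ are squares, so the non-negative integer $v_p(j_E-1728)$ is odd.

\smallskip
\noindent$\bullet$ Let $p=2$. Then $F$ is the splitting field over $K$ of the monic $3$-division polynomial
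\[
f(T)=T^4-6AT^2-8BT-3A^2.
\]
Let $\delta_1,\delta_2,\delta_3$ be the cube roots of $A^3-B^2$. As $K$ contains the cube roots of unity, they generate an extension $K'/K$ of degree $1$ or $3$. The elements $\theta_k:=A-\delta_k$ have elementary symmetric functions $3A$, $3A^2$ and $B^2$. If we choose square roots $s_k$ of $\theta_k$ with $s_1s_2s_3=B$, then $t=s_1+s_2+s_3$ satisfies
\[
(t^2-3A)^2=4(s_1s_2+s_1s_3+s_2s_3)^2=4(3A^2+2Bt),
\]
that is, $f(t)=0$. The four choices of signs give four different roots, because the $\theta_k$ are distinct. Therefore
\[
\sqrt c\in F\subseteq K'(\sqrt{\theta_1},\sqrt{\theta_2},\sqrt{\theta_3}).
\]
By Kummer theory, $c$ is a square in $K'$ times a product of some of the $\theta_k$.

Let $w=[K':K]\,v_2$ be the valuation of $K'$ with value group $\ZZ$. Since $w(c)$ is odd, some $w(\theta_k)$ is odd. The three integers $w(\theta_k)$ have the even sum $2w(B)$, so they are not all equal. This forces $w(A)=w(\delta_1)$, for otherwise each of them would be $\min\{w(A),w(\delta_1)\}$. By \eqref{E:j}, $j_E/1728=(A/\delta_1)^3$ is a unit, so $v_2(j_E)=6$.
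\end{proof}

\begin{lemma} \label{L:at ell}
Suppose that $p=\ell>13$ and that $\rho_{E,\ell}(I_\ell)$ has order prime to $\ell$. Then $\rho_{E,\ell}(I_\ell)$ is cyclic, and the image of its subgroup $H_\ell$ in $\PGL_2(\FF_\ell)$ has order $h>5$.
\end{lemma}

\begin{proof}
The groups $\rho_{E,\ell}(I_\ell)$ and $\Gal(F/K)\subseteq\mathfrak S_3$ are quotients of $I_\ell$ of order prime to $\ell$, so both are cyclic. In particular, $[F:K]\leq 3$.

In case (a) of Lemma~\ref{L:eigenvalue}, any scalar in $H_\ell$ is $\pm I$ and so has determinant $1$. Hence $h\geq|\det(H_\ell)|\geq(\ell-1)/3>5$.

In case (b), the group $H_\ell$ acts on $x(E[\ell])$ through its image in $\GL_2(\FF_\ell)/\{\pm I\}$, which has order at most $h(\ell-1)/2$. Hence $(\ell^2-1)/2\leq 3h(\ell-1)/2$, and $h\geq(\ell+1)/3>5$.
\end{proof}

\section{The character $\varepsilon_\ell$} \label{S:character}

In this section, $\ell>13$ is a prime such that $(\ell,j_E)\notin\scrS$ and $G:=\rho_{E,\ell}(\Gal_\QQ)$ is a proper subgroup of $\GL_2(\FF_\ell)$. We use three published results.
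\begin{itemize}
\item (Dickson; see \cite[\S\S2.4--2.6]{Ser72}.) A subgroup of $\GL_2(\FF_\ell)$ of order divisible by $\ell$ contains $\SL_2(\FF_\ell)$ or lies in a Borel subgroup. A subgroup of order prime to $\ell$ lies in the normalizer of a Cartan subgroup or has image $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$ in $\PGL_2(\FF_\ell)$.
\item (Mazur \cite{Maz}.) If a non-CM elliptic curve over $\QQ$ with invariant $j$ has a rational isogeny of prime degree $\ell>13$, then $(\ell,j)\in\scrS$.
\item (Bilu--Parent--Rebolledo \cite[Corollary~1.2]{BPR}.) For a prime $\ell\geq 11$ other than $13$, the mod $\ell$ image of a non-CM elliptic curve over $\QQ$ does not lie in the normalizer of a split Cartan subgroup.
\end{itemize}

\begin{prop}[Serre, Mazur, Bilu--Parent--Rebolledo] \label{P:non-split}
The group $G$ normalizes a non-split Cartan subgroup $C$.
\end{prop}

\begin{proof}
Since $G$ is proper and $\det(G)=\FF_\ell^\times$, it does not contain $\SL_2(\FF_\ell)$. By Mazur's theorem it lies in no Borel subgroup, so its order is prime to $\ell$. Lemma~\ref{L:at ell} now gives an element of order greater than $5$ in its projective image, which is therefore not $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$. So $G$ normalizes a Cartan subgroup, and this subgroup is non-split by the theorem of Bilu, Parent and Rebolledo.
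\end{proof}

We may identify $E[\ell]$ with $\FF_{\ell^2}$ so that $C$ consists of the maps $z\mapsto uz$ with $u\in\FF_{\ell^2}^\times$. The other elements of its normalizer $N$ are the maps $z\mapsto uz^\ell$. We need two consequences of this description:
\begin{itemize}
\item a non-scalar element of $C$ has no eigenvalue in $\FF_\ell$;
\item an element of $N-C$ has trace $0$, and so has order $2$ in $\PGL_2(\FF_\ell)$.
\end{itemize}
Let $\varepsilon_\ell\colon\Gal_\QQ\to N/C\cong\{\pm1\}$ be the character induced by $\rho_{E,\ell}$. Write the fixed field of its kernel as $\QQ(\sqrt{-D})$, with $D$ a squarefree integer.

\begin{lemma} \label{L:supersingular}
We have $\ell\nmid D$, and $E$ has potentially good supersingular reduction at $\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:at ell}, the group $\rho_{E,\ell}(I_\ell)$ is generated by an element whose order in $\PGL_2(\FF_\ell)$ exceeds $2$. This element lies in $C$, so $\varepsilon_\ell$ is unramified at $\ell$ and $\ell\nmid D$. By the same lemma, $H_\ell\subseteq C$ contains a non-scalar element. It has no eigenvalue in $\FF_\ell$, so case (b) of Lemma~\ref{L:eigenvalue} holds.
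\end{proof}

\begin{lemma} \label{L:D}
The integer $D$ is a positive divisor of $q_1\cdots q_d$.
\end{lemma}

\begin{proof}
Complex conjugation acts on $E[\ell]$ with eigenvalues $1$ and $-1$, so its image is not in $C$. Hence $D>0$.

Let $p$ be a prime factor of $D$; then $p\neq\ell$ by Lemma~\ref{L:supersingular}. Every element of $H_p$ has determinant $1$ and, by Lemma~\ref{L:eigenvalue}, an eigenvalue $\pm1$. Its trace is thus $\pm2\neq0$, so it lies in $C$. This says that $\sqrt{-D}$ belongs to the field $F$ of \S\ref{S:local}. Lemma~\ref{L:parity} with $c=-D$ gives $p\in\{q_1,\ldots,q_d\}$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}} \label{S:proof}

Assume that $\ell\notin S$ and that $\rho_{E,\ell}$ is not surjective. Then \S\ref{S:character} applies, and Lemma~\ref{L:D} gives $D=q_1^{e_1}\cdots q_d^{e_d}$ with $e_j\in\{0,1\}$.

Let $p=p_i$ with $1\leq i\leq r$, so that $\ell\nmid a_p(E_p)$. If $p$ were equal to $\ell$, the twist $E_p$ of $E$ would have good ordinary reduction at $\ell$, contrary to Lemma~\ref{L:supersingular}. So $p\neq\ell$. The representations $\rho_{E,\ell}$ and $\rho_{E_p,\ell}$ agree up to sign, so any Frobenius element at $p$ acts on $E[\ell]$ with trace $\pm a_i\not\equiv0\pmod\ell$. It therefore lies in the kernel of $\varepsilon_\ell$. Since $p\nmid 2D$, we obtain
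\[
1=\legendre{-D}{p_i}=\legendre{-1}{p_i}\prod_{j=1}^d\legendre{q_j}{p_i}^{e_j}.
\]
Thus $(e_1,\ldots,e_d)$ solves \eqref{E:system} for all $1\leq i\leq r$, which is impossible by the definition of $r$. \qed

\begin{remark} \label{R:sharper}
If $D$ is even, then $v_2(j_E-1728)$ is odd and greater than $6$. To see this, return to the case $p=2$ of Lemma~\ref{L:parity} and put $n=w(\delta_1)$. The difference of two distinct $\theta_k$ has valuation $n$, because distinct cube roots of unity differ by a $2$-adic unit. As the $w(\theta_k)$ are not all equal, we may number them so that $w(\theta_1)>n=w(\theta_2)=w(\theta_3)$. Their sum is even and one of them is odd, so $w(\theta_1)$ is even and $n$ is odd. Hence
\[
w\big((j_E-1728)/1728\big)=w(\theta_1\theta_2\theta_3/\delta_1^3)=w(\theta_1)-n
\]
is positive and odd, which proves the claim.

Lemma~\ref{L:D} and Theorem~\ref{T:main} therefore remain true if $2$ is kept among the $q_j$ only under this condition. Dropping $2$ leaves the $p_i$ unchanged and sets one unknown in \eqref{E:system} equal to $0$, so the resulting set of primes is contained in $S$.
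\end{remark}

\begin{thebibliography}{BPR13}

\bibitem[BP14]{BP}
A.~Bandini and L.~Paladino, \emph{Fields generated by torsion points of elliptic curves}, arXiv:1403.2572.

\bibitem[BPR13]{BPR}
Yu.~Bilu, P.~Parent and M.~Rebolledo, \emph{Rational points on $X_0^+(p^r)$}, Ann. Inst. Fourier \textbf{63} (2013), 957--984.

\bibitem[Kra90]{Kra}
A.~Kraus, \emph{Sur le d\'efaut de semi-stabilit\'e des courbes elliptiques \`a r\'eduction additive}, Manuscripta Math. \textbf{69} (1990), 353--385.

\bibitem[LFL21]{LFL}
S.~Le Fourn and P.~Lemos, \emph{Residual Galois representations of elliptic curves with image contained in the normaliser of a nonsplit Cartan}, Algebra Number Theory \textbf{15} (2021), 747--771.

\bibitem[Maz78]{Maz}
B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem[MB26]{MB}
J.~Moon-Black, \emph{Congruence families of $X_{\mathrm{ns}}^+(\ell)$}, arXiv:2612.00111.

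\bibitem[Ser72]{Ser72}
J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Ser81]{Ser81}
J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{54} (1981), 323--401.

\bibitem[ST68]{ST}
J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) \textbf{88} (1968), 492--517.

\bibitem[Sil94]{Sil2}
J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem[Sil09]{Sil1}
J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem[Zyw15]{Zyw}
D.~Zywina, \emph{On the surjectivity of mod $\ell$ representations associated to elliptic curves}, arXiv:1508.07661.

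\end{thebibliography}

\end{document}
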